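\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\T}{{\cal T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The c-function and Entanglement Entropy of\\ Sine-Gordon Theory to Seventh Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalization group is used to relate Zamolodchikov's c-function $c_Z$ to the entropic c-function $c_E$ in marginally perturbed two dimensional CFTs. The two are known to agree at the leading, cubic, order in the running couplings. It is shown that through seventh order the partition function on any surface of genus zero is fixed by $c_Z$ and one three point function of the trace of the stress tensor. This gives a model independent formula for $c_E$. The two c-functions still agree at fourth order, and differ at fifth order by $\frac{18-\pi^2}{24}(\ell\p_\ell)^2c_Z$. Both are then calculated through seventh order in the Sine-Gordon theory, in the whole plane of couplings near the Kosterlitz-Thouless point. This answers a question of Oak and Sathiapalan about the match between the c-function and the entanglement entropy at higher orders.
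\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}

Two functions are known to decrease along every unitary RG flow in two dimensions. Zamolodchikov's $c_Z(r)$ is built from the two point function of the stress tensor at distance $r$ \cite{Zam}. The function $c_E(\ell)=3\ell\,dS/d\ell$ of Casini and Huerta is built from the entanglement entropy of an interval of length $\ell$ \cite{CH} (see \cite{KF} for a recent rigorous treatment). Both equal the central charge at a fixed point. The proofs of monotonicity do not say how they are related in between.

Oak and Sathiapalan \cite{OS} studied this for the Sine-Gordon interaction $F\cos bX$. With $\delta=b^2/4-1$ they found $\Delta c=3\pi^2F^2\delta$. On assuming that the entropy follows the c-function they recovered the entropy calculated in \cite{BBS}, and they asked whether the match survives at higher orders.

Let $g$ stand for the common size of the small couplings, here $F$ and $\delta$, so that their result is of order $g^3$. At this order Cardy and Calabrese \cite{CC}, building on \cite{LC}, had shown that $c_E$ and $c_Z$ agree for a general nearly marginal perturbation. Faulkner \cite{Faulkner} found the entropy at second order in the perturbation for any scaling dimension, in agreement with holography \cite{Holo}. In the Sine-Gordon theory this gives the terms $F^2\delta^k$. It does not give the terms $F^4\delta^k$ and $F^6\delta^k$, which are equally important near the Kosterlitz-Thouless (KT) point. On the side of $c_Z$, there are results at next to leading order for minimal models \cite{Pog}, and at large level for current-current perturbations \cite{GPSSS}. The integrals that enter at order $F^4$ were expressed through hypergeometric functions in \cite{KL,DPP,DL}. Doyon and Lukyanov \cite{DL} converted such integrals into series in the running couplings for the fermion and current correlators. We know of no calculation of $c_E$ along the KT flow that is complete beyond order $g^3$.

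In this paper we go four orders further. Let $t$ be the logarithm of the distance and $\Theta$ the trace of the stress tensor. Let $\T(t)=\pi^3r^6\langle\Theta\Theta\Theta\rangle_c$, evaluated on an equilateral triangle of side $r=e^t$, and write $\zeta_k=\zeta(k)$. The first result is that, at $\ell=r$,
\be\label{main}
\boxed{\;c_E=K(\p_t)\Big[c_Z-\big(6\zeta_3+\tfrac32\zeta_4\,\p_t\big)\T\Big]+O(g^8)\;}
\ee
where
\begin{align}
K(\omega)&=\frac{\Gamma(1+\omega/2)^2}{(1-\omega/2)^2\,\Gamma(2+\omega)}\nonumber\\
&=1+\frac{3-\zeta_2}{4}\,\omega^2+\frac{\zeta_3-1}{4}\,\omega^3+\frac{36-12\zeta_2-9\zeta_4}{64}\,\omega^4+\dots\label{K}
\end{align}
Since $\p_t^jc_Z=O(g^{j+3})$ for $j\ge1$ and $\T=O(g^6)$, only the terms shown are needed. This holds for any number of marginal couplings and does not use integrability. The second result is the explicit form of $c_Z$, $\T$ and $c_E$ in the Sine-Gordon theory through order $g^7$. These are equations \eqref{cZ}, \eqref{Tres} and \eqref{cE}.

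The idea behind \eqref{main} is simple. A Weyl factor can be traded for position dependent couplings, as in the dilaton method \cite{Kom,LPR}. The couplings then vary by an amount of order $g^2$, so through order $g^7$ their variation appears at no more than three points. Conformal symmetry is strong enough to fix a functional of this kind.

All statements are about power series in the running couplings, and corrections that are exponentially small in $1/g$ are not considered. We use the standard framework of the local RG equation \cite{Osborn,FK} and the replica method \cite{LM}. For the Sine-Gordon theory we also use Al.~Zamolodchikov's flow equations and mass formula \cite{AlZ}. Each is stated where it is needed.

We start by solving the RG equation on the sphere in terms of two universal operators. In the next section we compute the correlators of $\Theta$ in the Sine-Gordon theory. Then we obtain $c_Z$, derive \eqref{main}, apply it, and compare with earlier results. The appendices contain two integrals and an independent check.

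\section{Renormalization Group on the Sphere}

\subsection{The Local RG Equation}

Consider a unitary CFT perturbed by marginal operators with renormalized couplings $g^i$. We assume that a symmetry excludes currents and all relevant operators other than the identity, and that all marginal operators it allows are included. A dot denotes $\p_t$, so $\dot g^i=\beta^i(g)=O(g^2)$. The cosmological constant is set to zero.

Let $W[\sigma]=\ln Z$ for the metric $e^{2\sigma}$ times that of the unit sphere. The local RG equation says that a Weyl transformation is equivalent to RG evolution by a position dependent time, up to an anomaly that is local and has two derivatives \cite{Osborn,FK}. In integrated form,
\be\label{localRG}
W[\sigma]=\hat W[g(\sigma)]+\int\big[A(\sigma)(\nabla\sigma)^2+A_0(\sigma)\big],\qquad
g(\sigma)=\sum_{j\ge0}\frac{\sigma^j}{j!}\,\p_t^jg .
\ee
Here $\hat W$ generates the renormalized connected correlators on the unit sphere. At each order in $g$ the functions $A$ and $A_0$ are polynomials.

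Expand $\hat W$ about constant couplings, and write $\sigma_i$ for the value of $\sigma$ at the $i$th point. Since $\p_t^jg=O(g^{j+1})$, a term $\sigma_1^{j_1}\cdots\sigma_k^{j_k}$ with all $j_i\ge1$ is at least of order $k+\sum j_i$ in $g$. Through order $g^7$, each coefficient of $W$ is therefore a finite sum
\be\label{tri}
\int\big[A(\nabla\sigma)^2+A_0\big]+\sum_{i,j\ge1}\iint k_{ij}\,\sigma_1^i\sigma_2^j
+\sum_{\substack{i,j,l\ge1\\ i+j+l\le4}}\iiint k_{ijl}\,\sigma_1^i\sigma_2^j\sigma_3^l .
\ee
The kernels are rotation invariant distributions with the power counting of connected correlators of dimension two operators. Let $d_{12}$ be the chordal distance. Up to logarithms, $k_{ij}$ scales at worst as $d^{-4}$. The kernel $k_{ijl}$ scales at worst as $d^{-2}$ when two points meet and as $d^{-6}$ when all three meet.

$W$ is also invariant under diffeomorphisms. In particular it is unchanged by
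\be\label{mob}
\sigma\to\sigma\circ m+\ln|m'| ,
\ee
where $m$ is a M\"obius map and $|m'|$ is its scale factor on the sphere. We call a functional {\em admissible} if it has the form \eqref{tri} and the invariance \eqref{mob}.

\subsection{Flat Space Data}

Take a metric that equals $|dz|^2$ on a disc whose radius is sent to infinity. Let $W^{(k)}$ be the $k$th functional derivative with respect to $\sigma$ in this limit. At distinct points it equals $(-1)^k\langle\Theta\cdots\Theta\rangle_c$. Define, with $r=e^t$,
\be\label{data}
c_Z(t)=-3\pi\int_{|z|<r}d^2z\,|z|^2\,W^{(2)}(z,0),\qquad
\T(t)=-\pi^3r^6\,W^{(3)}\Big|_{|z_{12}|=|z_{23}|=|z_{13}|=r}.
\ee
Contact terms are included in the integral. This is Zamolodchikov's function in the form used in \cite{FK}. It obeys
\be\label{cdot}
\dot c_Z=-6\pi^2r^4\langle\Theta(r)\Theta(0)\rangle_c ,
\ee
and it equals $c$ for the Liouville action $\frac{c}{24\pi}\int[(\nabla\sigma)^2+2\sigma]$. The definitions \eqref{data} are linear in $W$, and we apply them to other functionals as well. The following statement is the basis of the paper.

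\medskip
{\em An admissible functional with $c_Z\equiv0$ and $\T\equiv0$ is a constant.}
\medskip

{\bf Proof:}

Call the functional $\Phi$. Its third derivative at three distinct points comes only from the last sum in \eqref{tri}. It depends on $\sigma$ only through $\sigma_1,\sigma_2,\sigma_3$, and has degree at most one in these. By \eqref{mob} its product with $d_{12}^2d_{23}^2d_{13}^2$ is M\"obius invariant. The quantities
\[
\tau_{ij}=\ln d_{ij}+\tfrac12(\sigma_i+\sigma_j)
\]
are invariant too, and the M\"obius group is transitive on triples of points. So the product is a symmetric function of the $\tau_{ij}$ of degree at most one, say $\alpha_0+\alpha_1(\tau_{12}+\tau_{23}+\tau_{13})$. In a flat region $\tau_{ij}=\ln|z_{ij}|$, which gives $\T=-\pi^3(\alpha_0+3\alpha_1t)$. Hence $\alpha_0=\alpha_1=0$.

The three point kernels are thus supported where points meet. Power counting allows a delta function without derivatives when two points meet, and at most two derivatives when all three meet. Such terms can be absorbed into the first two parts of \eqref{tri}.

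Now the second derivative at distinct points depends only on $\sigma_1$ and $\sigma_2$, and its product with $d_{12}^4$ is invariant. The M\"obius group is transitive on pairs, and the dilatation that fixes both points shifts $\sigma_1-\sigma_2$ at will. So the product is a function of $\tau_{12}$ alone. This function is $-\dot c_Z/6\pi^2=0$. The two point kernels are therefore contact terms with at most two derivatives, and $\Phi=\int[A(\nabla\sigma)^2+A_0]$.

Finally, in terms of the Gaussian curvature ${\cal K}=e^{-2\sigma}(1-\nabla^2\sigma)$,
\[
e^{-2\sigma}\frac{\delta\Phi}{\delta\sigma}=2A\,{\cal K}+e^{-2\sigma}\Big[\frac{dA_0}{d\sigma}-2A-\frac{dA}{d\sigma}(\nabla\sigma)^2\Big].
\]
This must be invariant. M\"obius maps that fix a point change $\sigma$ and $\nabla\sigma$ there at will, and leave $\cal K$ unchanged. So $A$ is constant and $dA_0/d\sigma-2A$ is a multiple of $e^{2\sigma}$. Being a polynomial, it vanishes. Thus $\Phi$ is a constant plus a Liouville action, and $c_Z=24\pi A=0$.

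QED.

\subsection{Evolution Operators}

It remains to construct one admissible functional with given $c_Z$ and $\T$. We use
\be\label{W23}
W_2(\e)=\frac12\iint\frac{e^{\e(\sigma_1+\sigma_2)}}{d_{12}^{\,4-2\e}},\qquad
W_3(\e)=-\frac16\iiint\frac{e^{\e(\sigma_1+\sigma_2+\sigma_3)}}{(d_{12}d_{23}d_{13})^{2-\e}},
\ee
defined by analytic continuation in $\e$. These are the second and third order terms for a perturbation of dimension $2-\e$ with unit OPE coefficient. Here they serve only as generating functions. Both are invariant under \eqref{mob}.

All Laurent coefficients of $W_2$ at $\e=0$ are admissible. So are those of $W_3$ up to and including $\e^4$. Indeed $\sigma_1^i\sigma_2^j\sigma_3^l$ comes with $\e^{i+j+l}$, and the poles of the kernel are supported at coincident points, where they give terms of the first two kinds in \eqref{tri}.

Let
\[
\gamma(z)=\frac{\Gamma(z)}{\Gamma(1-z)},\qquad G(z)=z\gamma(z)=\exp\big(-2\gamma_Ez-\tfrac23\zeta_3z^3+O(z^5)\big),
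\]
and recall that
\be\label{chain}
\int d^2u\,|u(1-u)|^{2\alpha-2}=\pi\gamma(\alpha)^2/\gamma(2\alpha).
\ee
In flat space $W_2^{(2)}=\e^2|z|^{2\e-4}$ and $W_3^{(2)}=-\pi\e^2\gamma(\e/2)^2\gamma(\e)^{-1}|z|^{3\e-4}$, up to multiples of $\delta^2(z)$ that drop out of \eqref{data}. Therefore
\be\label{W23data}
\begin{aligned}
c_Z[W_2]&=-3\pi^2\e\,e^{2\e t}, &\qquad \T[W_2]&=0,\\
c_Z[W_3]&=8\pi^3Q_Z(\e)\,e^{3\e t}, & \T[W_3]&=\pi^3\e^3e^{3\e t},
\end{aligned}
\ee
with
\be\label{QZ}
Q_Z(\e)=\frac{G(\e/2)^2}{G(\e)}=1+\tfrac12\zeta_3\e^3+O(\e^5).
\ee
Form the combinations
\be\label{UV}
{\cal U}(\omega)=-\frac{2}{3\pi^2\omega}W_2\Big(\frac\omega2\Big),\qquad
{\cal V}(\omega)=\frac{27}{\pi^3\omega^3}\Big[W_3\Big(\frac\omega3\Big)-8\pi^3Q_Z\Big(\frac\omega3\Big)\,{\cal U}(\omega)\Big].
\ee
The data $(c_Z,\T)$ are $(e^{\omega t},0)$ for $\cal U$ and $(0,e^{\omega t})$ for $\cal V$. The coefficients of negative powers of $\omega$ have zero data. They are constants, and we drop them. The coefficient of $\omega^j$ has data $t^j/j!$. It is admissible for all $j$ in the case of $\cal U$, and for $j\le1$ in the case of $\cal V$.

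Through order $g^7$ the function $c_Z(t)$ is a polynomial in $t$, and $\T(t)$ is at most linear. Applying the statement of the last subsection to the difference of the two sides, order by order in $g$, we get
\be\label{evol}
W[\sigma]=\Big[\,{\cal U}(\p_t)\,c_Z(t)+{\cal V}(\p_t)\,\T(t)\Big]_{t=0}+\text{const}+O(g^8).
\ee
The operators $\cal U$ and $\cal V$ depend on the metric but not on the theory. The theory enters only through $c_Z$ and $\T$.

\section{The Sine-Gordon Theory}

The action is
\be
\frac1{4\pi}\int d^2z\,(\p_aX)^2-F\int d^2z\,\cos bX ,
\ee
with $\langle e^{ibX}(r)e^{-ibX}(0)\rangle=r^{-2\Delta}$ at $F=0$ and $\Delta=b^2/2$. The symmetries $X\to-X$ and $X\to X+2\pi/b$ exclude currents and relevant operators at $b^2=4$, so Section 2 applies. We use
\be
\e=2-\Delta,\qquad s=\frac\e2=-\delta,\qquad \rho=\frac{\e}{\Delta}=\frac s{1-s},\qquad w=\Big(\frac{\pi Fr^\e}{\e}\Big)^2 .
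\ee
The trace of the stress tensor is $\Theta=-\e F\cos bX$.

\subsection{The Running Couplings}

Near the KT point the theory is renormalizable with two couplings \cite{Amit}. We need the following results of Al.~Zamolodchikov \cite{AlZ}, in the form given in eqs.~(2.6) and (3.17)--(3.22) of \cite{DL}, where $g_\parallel=2x$ and $g_\perp=2y$. The couplings can be chosen so that
\be\label{flow}
\dot x=\frac{2y^2}{1+x},\qquad \dot y=\frac{2xy}{1+x},\qquad x^2-y^2=\rho^2 .
\ee
For $x>y>0$ the solution is
\be\label{q}
x=\rho\,\frac{1+q}{1-q},\qquad y^2=\frac{4\rho^2q}{(1-q)^2},\qquad q\Big(\frac{1-q}{\rho}\Big)^{-2s}=(\Lambda r)^{4s}.
\ee
The scale $\Lambda$ may be taken to be any fixed multiple of the soliton mass $M$, which is given by
\be\label{mass}
\frac{\pi F}{2}=\gamma(1-s)\left[M\,\frac{\sqrt\pi\,\Gamma(\frac12+\frac1{2\rho})}{2\,\Gamma(\frac1{2\rho})}\right]^{2s}.
\ee
Dimensionless correlators of $\Theta$ and of conserved currents at distance $r$ are then power series in $x(r)$ and $y(r)^2$. Their coefficients can be found in the region $x>y>0$, and they hold in the whole plane.

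We choose $\Lambda=\sqrt{\pi/8}\,e^{\gamma_E-3/4}M$. Stirling's series gives $(2\rho)^{-1/2}\exp(-\rho/4+\rho^3/24+\dots)$ for the ratio of Gamma functions in \eqref{mass}. Thus
\be\label{wq}
w=E\,q\,(1-q)^{-2s},
\ee
where, up to $O(\rho^5)$,
\be\label{E}
E=\exp\Big[s\Big(3-\rho+\frac{\rho^3}6\Big)+\frac43\zeta_3s^3\Big]
=1+3\rho+\frac{\rho^2}2+\Big(\frac43\zeta_3-\frac72\Big)\rho^3+\frac{37}{24}\rho^4 .
\ee

\subsection{Correlators at Order $F^4$}

The perturbative part of a correlator is the coefficient of the identity in the OPE. It is given by Coulomb gas integrals, continued analytically in $\Delta$ \cite{AlZ2,DL}. Bringing down two powers of the interaction in \eqref{cdot} gives
\be\label{cZw}
-\dot c_Z=48s^4w\,\big[1+Jw+O(w^2)\big],\qquad J=\frac{s^2}{\pi^2}\Big(I_{+-}+\frac12I_{++}\Big).
\ee
The labels are the charges of the two external exponentials:
\[
I_{+-}=\int d^2u\,d^2v\,\Big|\frac{u(1-v)}{(1-u)v(u-v)}\Big|^{2\Delta},\qquad
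I_{++}=\int d^2u\,d^2v\,\Big|\frac{u-v}{uv(1-u)(1-v)}\Big|^{2\Delta}.
\]
The second is the Dotsenko-Fateev integral \cite{DF}
\[
\int d^2u\,d^2v\,|uv(1-u)(1-v)|^{2\alpha-2}|u-v|^{4\nu}
=\frac{2\pi^2\gamma(2\nu)\gamma(\alpha)^2\gamma(\alpha+\nu)^2}{\gamma(\nu)\gamma(2\alpha+\nu)\gamma(2\alpha+2\nu)}
\]
at $\alpha=2s-1$, $\nu=1-s$. This gives
\be\label{D1}
I_{++}=\frac{6\pi^2}{s^2}D_1,\qquad D_1=\Big(\frac{1-3s}{1-2s}\Big)^2\frac{G(s)^3}{G(3s)} .
\ee
The first is expanded in Appendix \ref{app:int}:
\be\label{Ipm}
I_{+-}=\frac{\pi^2}{\e^2(1-\e)^4}\Big[20-112\e+241\e^2-236\e^3+89\e^4+\zeta_3\e^3(80-440\e)+O(\e^5)\Big].
\ee
Adding the two,
\be\label{J}
J=8-22\rho+6\rho^2+(14+208\zeta_3)\rho^3+(10-1200\zeta_3)\rho^4+O(\rho^5).
\ee

The three point function begins with one power of the interaction. There are six neutral assignments of charges. Each gives the integral $I_\triangle=8\pi/\e-12\pi+O(\e)$ of Appendix \ref{app:int}, so
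\be\label{Tw}
\T=-192s^6\big[1-3s+O(s^2)\big]w^2+O(w^3).
\ee

\subsection{Correlators at Order $F^6$}

Through order $g^7$ the results above leave two coefficients unknown in each function, those of $y^6$ and $xy^6$. These have different degrees, so it is enough to know the function on the separatrix $x=y$. There the sixth order calculation can be replaced by an easier one.

The equation of motion is $\p^2X=2\pi bF\sin bX$. Hence
\be
\Theta_+\equiv-\e Fe^{ibX}=\Theta-\frac{i\rho}{4\pi}\,\p^2(bX).
\ee
This is the trace used in the restricted Sine-Gordon theory \cite{RSG}. The field $\p_a(bX)$ is the dual of the topological current, with a normalization independent of the couplings. So its correlators are power series in $x$ and $y^2$. This applies in particular to $k=-\frac14\p_t\langle bX(r)\,bX(0)\rangle$, which equals $1/(1+\rho)$ at $w=0$. Define
\be
c_+=c_Z-6(x^2-y^2)\big(1-\tfrac12\p_t\big)^2k .
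\ee
On functions of $r$ one has $r^4\p^4=(\p_t-2)^2\p_t^2$, and correlators odd in $X$ vanish. It follows that
\[
\dot c_+=-6\pi^2r^4\langle\Theta_+\Theta_+\rangle .
\]
Similarly, let $\T_+$ be $\T$ with $\Theta$ replaced by $\Theta_+$. Then $\T_+-\T$ is $\rho^2=x^2-y^2$ times a power series. Thus $c_+$ and $\T_+$ are power series in $x$ and $y^2$, and {\em they equal $c_Z$ and $\T$ on the separatrix}.

These correlators are simple because $e^{-ibX}$ acts as a screening charge, and $e^{ibX}$ as the degenerate field $\phi_{1,3}$ of dimension $2-2\e$ \cite{DF}. The integral with three screening charges therefore has the conformal form
\[
\langle e^{ibX}e^{ibX}e^{ibX}\rangle=\frac{C_+}{|z_{12}z_{23}z_{13}|^{2-2\e}}+O(F^5),\qquad
C_+=\Big(\frac F2\Big)^3\,\frac{\pi\gamma(\e-1)^2}{\gamma(2\e-2)}\,\frac{I_{++}}2 .
\]
The constant is read off as $z_{12}\to0$. One screening charge stays near $z_1$ and $z_2$ and gives \eqref{chain}, while the other two give $I_{++}/2$. Multiplying by $F/2$ and integrating over $z_3$ with \eqref{chain} gives the next term of the two point function. Using $\gamma(z+1)=-z^2\gamma(z)$ we get
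\be\label{cpw}
-\dot c_+=288s^4D_1w^2\big[1+4D_2w+O(w^2)\big],\qquad
D_2=\Big(\frac{1-4s}{1-2s}\Big)^2\frac{G(2s)^4}{G(4s)^2},
\ee
\be\label{Tpw}
\T_+=-768s^6\big[1-6s+O(s^2)\big]w^3+O(w^4).
\ee

\section{The Central Charge}

\subsection{Zamolodchikov's c-function of the Sine-Gordon Theory}

Put $f=1-c_Z$ and $f_+=1-c_+$. We integrate \eqref{cZw} and \eqref{cpw} using $\dot w=4sw$, and substitute \eqref{wq}:
\begin{align}
f&=12s^3E\,q+s^3E\,(24s+6JE)\,q^2+O(q^3),\label{fq}\\
f_+&=\frac{6\rho^2}{1+\rho}+36s^3D_1E^2q^2+s^3D_1E^2(144s+96D_2E)\,q^3+O(q^4).\label{fpq}
\end{align}
The coefficients of $\rho^dq^j$ are
\[
\begin{array}{c|cc|ccc}
d& f:\ q& f:\ q^2& f_+:\ 1& f_+:\ q^2& f_+:\ q^3\\ \hline
3&12&48&-6&36&96\\
4&0&36&6&36&144\\
5&-30&-480&-6&-324&-2064\\
6&36+16\zeta_3&36+1376\zeta_3&6&-252+672\zeta_3&-2352+8064\zeta_3\\
7&\frac12-48\zeta_3&1852-3776\zeta_3&-6&1020-1344\zeta_3&16884-21504\zeta_3
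\end{array}
\]
Now write $f=\sum f_{d,k}\,x^{d-2k}y^{2k}$. By \eqref{q},
\be\label{mono}
x^{d-2k}y^{2k}=\rho^d\,\frac{(4q)^k(1+q)^{d-2k}}{(1-q)^d}.
\ee
So the first two columns are $4f_{d,1}$ and $8(d-1)f_{d,1}+16f_{d,2}$. This fixes $f_{d,1}$ and $f_{d,2}$.

Equation \eqref{mono} also shows that the coefficient of $\rho^d$ in $f_+$, multiplied by $(1-q)^d$, is a polynomial $\sum_{j=0}^dn_jq^j$ with $n_j=n_{d-j}$. For $d\le7$ it is determined by $n_0,\dots,n_3$, which follow from the last three columns. Since $f=f_+$ at $x=y$, we have $\sum_kf_{d,k}=2^{-d}\sum_jn_j$. We find
\[
\begin{array}{c|cccc|c}
d&n_0&n_1&n_2&n_3&\sum_kf_{d,k}\\ \hline
3&-6&18&18&-6&3\\
4&6&-24&72&-24&9/4\\
5&-6&30&-384&-384&-45/2\\
6&6&-36&-162+672\zeta_3&-960+4032\zeta_3&-21+84\zeta_3\\
7&-6&42&894-1344\zeta_3&9954-12096\zeta_3&\frac{2721}{16}-210\zeta_3
\end{array}
\]
The rows $d\le5$ are checks. The symmetry $n_3=n_{d-3}$ holds, and the sums agree with the values of $f_{d,1}+f_{d,2}$ already found. The last two rows fix $f_{6,3}$ and $f_{7,3}$. The result is
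\be\label{cZ}
\boxed{\begin{aligned}
1-c_Z={}&3xy^2+\tfrac94y^4-\tfrac{15}2x^3y^2-15xy^4\\
&+(9+4\zeta_3)x^4y^2+\big(76\zeta_3-\tfrac{81}4\big)x^2y^4+\big(4\zeta_3-\tfrac{39}4\big)y^6\\
&+\big(\tfrac18-12\zeta_3\big)x^5y^2+\big(\tfrac{923}8-200\zeta_3\big)x^3y^4+\big(\tfrac{873}{16}+2\zeta_3\big)xy^6+O(g^8).
\end{aligned}}
\ee

The three point function is treated in the same way. Equation \eqref{Tw} reads $\T=-192\rho^6(1-3\rho)q^2+\dots$, so the terms with $y^4$ are $-12x^2y^4(1-3x)$. Equation \eqref{Tpw} reads $\T_+=-768\rho^6(1-3\rho)q^3+\dots$, so $\T_+=-12y^6(1-3x)+O(g^8)$. These already agree at $x=y$. Hence $\T$ has no $y^6$ or $xy^6$ term, and
\be\label{Tres}
\T=-12x^2y^4(1-3x)+O(g^8).
\ee

\subsection{The c-function from Entanglement Entropy}

We return to a general marginal perturbation. The entropy of the interval $(-R,R)$, with $\ell=2R$, is $S=(1-n\p_n)\ln Z_n$ at $n=1$, where $Z_n$ is the partition function on the $n$-sheeted plane. Round off the two branch points and close each sheet at a large distance. This changes $\ell\p_\ell\ln Z_n$ only by terms that vanish as powers of the cutoffs. The surface is now a smooth sphere, so \eqref{evol} holds for every integer $n$. We therefore need the entropy only for the two functionals \eqref{W23}. In this subsection $\e$ is again their free parameter.

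\subsubsection{An auxiliary field}

Following the treatment of the second order term in \cite{Faulkner}, we rewrite \eqref{W23} as integrals over hyperbolic space, $ds^2=(dh^2+|dz|^2)/h^2$. Take
\be
I=N\int\sqrt{\det g_{ab}}\;{\cal L},\qquad {\cal L}=\tfrac12(\nabla\phi)^2-\tfrac12\e(2-\e)\phi^2+\tfrac\kappa3\phi^3 ,
\ee
with boundary source $\lambda e^{\e\sigma}$. The two and three point Witten diagrams were evaluated in \cite{FMMR}. The two point coefficient is $2N(1-\e)^2/\pi$. The integral of three bulk to boundary propagators is the kernel of $W_3$ times $\Gamma(1-\frac\e2)^3\Gamma(2-\frac{3\e}2)/[2\pi^2\Gamma(1-\e)^3]$. So the renormalized on-shell action is $-I=\lambda^2W_2+\lambda^3W_3+O(\lambda^4)$, provided
\be\label{Nk}
N=\frac{\pi}{2(1-\e)^2},\qquad N\kappa=\frac{2\pi^2Q_E(\e)}{2-3\e},
\ee
\be\label{QE}
Q_E(\e)=\frac{\Gamma(1-\e)^3}{\Gamma(1-\frac\e2)^3\,\Gamma(1-\frac{3\e}2)}=1-\tfrac14\zeta_3\e^3-\tfrac9{16}\zeta_4\e^4+O(\e^5).
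\ee
This is an identity between integrals. No holographic dual is being assumed.

For the flat plane $\phi$ depends only on $h$. With $\vartheta=h\p_h$ the equation of motion is $\vartheta^2\phi-2\vartheta\phi=-\e(2-\e)\phi+\kappa\phi^2$. It gives
\be\label{phi}
\phi=\lambda h^\e-\frac{\kappa\lambda^2}{\e(2-3\e)}h^{2\e}+\dots,\qquad \vartheta{\cal L}=(\vartheta-2)(\vartheta\phi)^2 .
\ee

\subsubsection{Continuation in $n$}

Use coordinates $ds^2=d\chi^2+\sinh^2\!\chi\,d\theta^2+\cosh^2\!\chi\,dv^2$ about the geodesic that joins the branch points. The $n$-sheeted plane is $z=R\tanh\frac n2(v+i\theta)$. Relative to the boundary metric $d\theta^2+dv^2$ its Weyl factor is $nR/(\cosh nv+\cos n\theta)$, which has period $2\pi/n$ in $\theta$. Hence $\ln Z_n=-n\hat I(n)$, where $\hat I(n)$ is the action on the cone $\theta\sim\theta+2\pi/n$. This makes sense for real $n$ and is the standard continuation \cite{LM}. It gives $S=\p_n\hat I$ at $n=1$.

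A small change in $n$ has three effects.
\begin{enumerate}
\item The solution changes. By the equation of motion this does not contribute. There is no term at the tip, because $\phi$ is bounded and the circle shrinks.
\item The source changes. The response to this is proportional to the coefficient of $h^{2-\e}$ in \eqref{phi}, which is zero.
\item A wedge of angle $2\pi\,\delta n$ is removed at $\theta=0$, where $\p_\theta\phi=0$. This surface is the half disc $u^2+h^2<R^2$ above the interval, with $z=u$ real. On it $\sinh\chi=(R^2-u^2-h^2)/2Rh$.
\end{enumerate}
Only the third contributes:
\be\label{Sint}
S=-2\pi N\int\frac{du\,dh}{h^2}\,\sinh\chi\;{\cal L}
=-\frac{4\pi N}{3R}\int_0^R\frac{dh}{h^3}\,(R^2-h^2)^{3/2}{\cal L}(h).
\ee
The counterterms remove the powers of the cutoff at $h\to0$, so the integral is defined by analytic continuation.

By \eqref{phi}, a term $p\,h^\omega$ in $(\vartheta\phi)^2$ corresponds to the term $p\,h^\omega(\omega-2)/\omega$ in $\cal L$. The integral in \eqref{Sint} is then proportional to ${\rm B}(\frac\omega2-1,\frac52)$. Using the duplication formula, its contribution to $c_E=3\ell\p_\ell S$ is
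\[
-\frac{12\pi Np}{\omega}\,\frac{\Gamma(1+\omega/2)^2}{\Gamma(2+\omega)}\,\ell^{\omega}.
\]
At order $\lambda^2$ we have $\omega=2\e$ and $p=\e^2$. At order $\lambda^3$ we have $\omega=3\e$ and $p=-4\e\kappa/(2-3\e)$. With \eqref{Nk} and \eqref{K},
\be\label{cEW}
c_E[W_2]=-3\pi^2\e\,K(2\e)\,\ell^{2\e},\qquad c_E[W_3]=8\pi^3Q_E(\e)\,K(3\e)\,\ell^{3\e}.
\ee
The first of these is the two dimensional case of Faulkner's result \cite{Faulkner}.

\subsubsection{The relation between the two c-functions}

Substituting \eqref{cEW} in \eqref{UV} gives $c_E[{\cal U}]=K(\omega)\ell^\omega$ and
\[
c_E[{\cal V}]=\frac{216}{\omega^3}\Big[Q_E\Big(\frac\omega3\Big)-Q_Z\Big(\frac\omega3\Big)\Big]K(\omega)\,\ell^\omega
=-\Big[6\zeta_3+\frac32\zeta_4\,\omega+O(\omega^2)\Big]K(\omega)\,\ell^\omega .
\]
Section 2 requires the three possible poles at $\omega=0$ to be absent, and \eqref{QZ} and \eqref{QE} show that they are. Inserting these two expressions in \eqref{evol} gives \eqref{main}.

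\subsection{Entanglement Entropy of the Sine-Gordon Theory}

Let a prime denote $\frac12\p_t=(1+x)^{-1}(y^2\p_x+xy\,\p_y)$. Then \eqref{main} is
\[
c_Z-c_E=(3-\zeta_2)f''+2(\zeta_3-1)f'''+\big(9-3\zeta_2-\tfrac94\zeta_4\big)f''''+6\zeta_3\T+3\zeta_4\T'+O(g^8).
\]
From \eqref{cZ} and \eqref{Tres} the coefficients of the terms on the right are
\[
\begin{array}{c|cc|ccc|ccc}
&x^3y^2&xy^4&x^4y^2&x^2y^4&y^6&x^5y^2&x^3y^4&xy^6\\ \hline
f''&12&24&-24&-18&6&6&-372&-273\\
f'''&0&0&24&132&24&-72&-300&-24\\
f''''&0&0&0&0&0&48&624&408\\
\T&0&0&0&-12&0&0&36&0\\
\T'&0&0&0&0&0&0&-48&-24
\end{array}
\]
Therefore, with $x$ and $y$ evaluated at $r=\ell$,
\be\label{cE}
\boxed{\begin{aligned}
c_Z-c_E={}&12(3-\zeta_2)\,xy^2(x^2+2y^2)\\
&+(-120+24\zeta_2+48\zeta_3)\,x^4y^2+(-318+18\zeta_2+192\zeta_3)\,x^2y^4\\
&+(-30-6\zeta_2+48\zeta_3)\,y^6\\
&+(594-150\zeta_2-144\zeta_3-108\zeta_4)\,x^5y^2\\
&+(5100-1500\zeta_2-384\zeta_3-1548\zeta_4)\,x^3y^4\\
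&+(2901-951\zeta_2-48\zeta_3-990\zeta_4)\,xy^6+O(g^8).
\end{aligned}}
\ee
Together with \eqref{cZ} and \eqref{flow} this determines $S(\ell)=\frac13\int c_E\,dt$ up to an additive constant. It applies at short distances in the massive phase and at long distances in the massless phase.

\subsection{Comparing with Earlier Results}

In terms of the coupling $F$, equation \eqref{cZw} is
\be
c_Z=1+3\pi^2\delta\,F^2r^{-4\delta}+\frac{3\pi^4J}{8\delta}\,F^4r^{-8\delta}+O(F^6).
\ee
The first correction is the result of \cite{OS}. Since $K(0)=1$ we also recover the entropy of \cite{OS,BBS}, now without assuming that it follows the c-function. A quartic term was given in \cite{OS} as well, by integrating the lowest order expression for $\dot c$ along the two loop flow. Corrections to $\langle\Theta\Theta\rangle$ enter at that same order. They are included in \eqref{cZ}, where the scheme is fixed by the soliton mass.

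The function $K$ has no linear term. So the identification of $c_E(\ell)$ with $c_Z(\ell)$ is also correct at order $g^4$. It fails at the next order:
\be
c_E-c_Z=\frac{18-\pi^2}{24}\,\ddot c_Z+O(g^6).
\ee
This relates two observables and does not depend on the scheme. It cannot be removed by rescaling $\ell$, which would introduce a term of order $g^4$.

On the KT critical line $x=-y\simeq-1/(2\ln\ell)$ at large $\ell$. Then $c_E\simeq1+3/(8\ln^3\ell)$, which is the result of \cite{CC} for the OPE coefficient $4/\sqrt3$. The difference between the two c-functions there has a universal amplitude,
\be
c_E-c_Z\simeq\frac{3\,(18-\pi^2)}{16\,\ln^5\ell}.
\ee

\section{Summary and Conclusions}

In this paper we have solved the local RG equation on the sphere through seventh order in marginal couplings. The solution \eqref{evol} consists of two universal operators acting on two functions measured in flat space. Evaluating it on the replica surface gave the entropic c-function in terms of Zamolodchikov's. The two agree through fourth order. At fifth order they differ, but $c_E$ is still fixed by $c_Z$. At sixth and seventh order the three point function of the trace enters too.

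For the Sine-Gordon theory we calculated both c-functions through seventh order. The terms of order $F^6$ were obtained by adding to $\Theta$ a multiple of $\p^2X$ that vanishes on the separatrix.

Some questions remain open. At eighth order $W$ contains a four point kernel, which M\"obius invariance does not fix, and our argument stops there. Equation \eqref{evol} also applies to R\'enyi entropies and to an interval on a circle. For these one would have to evaluate $W_2$ and $W_3$ on the corresponding surfaces, but no further Sine-Gordon calculation would be needed.

\appendix

\section{Fourth Order Terms in the Sine-Gordon Correlators}\label{app:int}

{\bf The integral $I_{+-}$:}

Set $\xi=v/(1-v)$ and $\eta=u(1-v)/[(1-u)v]$. Then $I_{+-}=\int d^2\eta\,d^2\xi\,|j_{2-\e}|^2$, where
\[
j_\alpha=\frac{\eta^\alpha\,\Psi}{(1-\eta)^2},\qquad \Psi=(1-\eta)^\e\,\xi^{\e-1}(1+\xi)^{-\e}(1+\eta\xi)^{-\e}.
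\]
Differentiation shows that
\[
\p_\eta(\eta\,\p_\eta\Psi)+\frac{\e(1-\e)}{(1-\eta)^2}\Psi=-\e\,\p_\xi\Big[\frac{\xi(1+\xi)\,\Psi}{(1-\eta)(1+\eta\xi)}\Big].
\]
In the analytically continued integral, total derivatives can be dropped in the holomorphic and antiholomorphic factors separately. Multiplying by $\eta^\alpha$ and integrating by parts gives
\[
\e(\e-1)\,j_\alpha\simeq\alpha^2\,(j_{\alpha-1}-2j_\alpha+j_{\alpha+1}).
\]
Put $\Omega_1=j_{-1-\e}-j_{-\e}$ and $\Omega_2=j_{1-\e}-j_{-\e}$. The cases $\alpha=-\e$ and $\alpha=1-\e$ give
\be\label{red}
(1-\e)^2j_{2-\e}\simeq(2\e^2-\e)\,\Omega_1+(2-6\e+5\e^2)\,\Omega_2 .
\ee
In the variables $u,v$, the forms $\Omega_1$ and $\Omega_2$ are $\eta^{-\e}(v-u)^\e$ times
\[
\frac1{u(v-u)(1-v)}\qquad\text{and}\qquad\frac1{v(u-v)(1-u)} .
\]
These are the five point Parke-Taylor forms for the orderings $0<u<v<1$ and $0<v<u<1$.

Let $Z_{ij}$ be the real integral of $\Omega_j$ over the $i$th ordering, with the non-integer powers taken positive. We use the theorem of Brown and Dupont \cite{BD}, which is also derived in \cite{SS}. It states that $\pi^{-2}\int\bar\Omega_i\Omega_j$ is obtained by applying the single-valued map to the Laurent coefficients of $Z_{ij}$. The coefficient of $\e^{k-2}$ has weight $k$, and for $k\le4$ the map is $\zeta_2\to0$, $\zeta_3\to2\zeta_3$, $\zeta_4\to0$.

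The real integrals are values of
\[
Y(\alpha)=\int_0^1\!d\eta\int_0^\infty\!d\xi\,\frac{\eta^{\alpha-1}\Psi}{1-\eta}
=\sum_{m\ge0}\frac{\Gamma(\e+m)^2}{m!\,\Gamma(2\e+m)}\,{\rm B}(\alpha,\e+m).
\]
Namely $Z_{11}=Y(-\e)$, $Z_{12}=-Y(1-\e)$ and, on exchanging $u$ and $v$, $Z_{22}=Y(\e)$. For $m\ge1$ the ratio of Gamma functions is $m^{-1}[1-\e^2\sum_{j\ge m}j^{-2}+O(\e^3)]$. We also have, with $\psi=\Gamma'/\Gamma$,
\[
\sum_{m\ge1}\frac{(\e)_m}{m\,(\alpha+\e)_m}=\psi(\alpha+\e)-\psi(\alpha),\qquad \sum_{j\ge m\ge1}\frac1{m\,j^2}=2\zeta_3 .
\]
So for $\alpha=O(\e)$, with relative error $O(\e^4)$,
\[
Y(\alpha)={\rm B}(\alpha,\e)\Big[{\rm B}(\e,\e)+\psi(\alpha+\e)-\psi(\alpha)-\frac{2\zeta_3\e^3}{\alpha+\e}\Big].
\]
The value at $\alpha=-\e$ is taken as a limit. For $\alpha=1-\e$ the same formula holds, and its last term is negligible. Up to $O(\e^2)$,
\[
Z_{11}=\frac1{\e^2}+\zeta_2+2\zeta_3\e,\qquad Z_{12}=-\frac2{\e^2}-\zeta_2-5\zeta_3\e,\qquad Z_{22}=\frac5{\e^2}-7\zeta_2+10\zeta_3\e .
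\]
The terms of order $\e^2$ are rational multiples of $\zeta_4$ and are mapped to zero. Hence
\[
\int\bar\Omega_i\Omega_j=\frac{\pi^2}{\e^2}\left[\begin{pmatrix}1&-2\\-2&5\end{pmatrix}+\zeta_3\e^3\begin{pmatrix}4&-10\\-10&20\end{pmatrix}+O(\e^5)\right].
\]
Contracting with the coefficients in \eqref{red} gives \eqref{Ipm}.

\medskip
{\bf The integral $I_\triangle$:}

For an equilateral triangle of unit side,
\[
I_\triangle=\int d^2u\,\Big|\frac{u-z_3}{(u-z_1)(u-z_2)}\Big|^{2\Delta}.
\]
Cut out discs of small radius $a$ about $z_1$ and $z_2$. Near $z_1$ the angular average of the integrand is $|u-z_1|^{-2\Delta}(1+\Delta^2|u-z_1|^2+\dots)$. So each disc contributes $-\pi/a^2+\pi\Delta^2/\e+8\pi\ln a$.

Outside the discs we can set $\e=0$. The M\"obius map taking $(z_1,z_2,z_3)$ to $(\infty,0,1)$ turns the integral into $\int d^2\xi\,|1-1/\xi|^4$. On the annulus $a<|\xi|<1/a$ this would be $2\pi/a^2-16\pi\ln a$. The outer circle is in fact centred at $\xi_0=e^{\pm i\pi/3}$. Since $\int d^2\xi/\xi=\pi\bar\xi_0$ over such a disc, the displacement adds $-4\pi\,{\rm Re}\,\xi_0=-2\pi$. The inner circle adds the same amount, by the symmetry $\xi\to1/\xi$. The total is
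\[
I_\triangle=\frac{2\pi\Delta^2}{\e}-4\pi+O(\e)=\frac{8\pi}\e-12\pi+O(\e).
\]

\section{A Check from $SU(2)\times SU(2)$ Symmetry}

At the KT point the theory has $SU(2)\times SU(2)$ currents, a fact not used above. The Sine-Gordon flow is the plane $\lambda_1=\lambda_2$ of the perturbation $\sum_a\lambda_aJ^a\bar J^a$, with $(\lambda_1,\lambda_2,\lambda_3)=(y,y,x)$ at leading order. Correlators of $\Theta$ must be series in the invariants
\[
p_2=\sum_a\lambda_a^2,\qquad p_3=\lambda_1\lambda_2\lambda_3,\qquad p_4=\sum_{a<b}\lambda_a^2\lambda_b^2 .
\]
At seventh order there are three monomials $x^5y^2$, $x^3y^4$, $xy^6$, but only two invariants, $p_2^2p_3$ and $p_3p_4$. So there is one condition on each function.

At leading order $f=3p_3$, $f'=3p_4$ and $f''=12p_2p_3$. As generators we may therefore use $f$, $f'$ and a series $P=4p_2+\dots$. We define $P$ through sixth order by
\[
f''=P\,\big(f-\tfrac12f'\big)+\big(16\zeta_3-\tfrac{179}{48}\big)f'^2+O(g^{10}),
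\]
where the constants are those for which the division is possible. From \eqref{cZ},
\[
P=4x^2+8y^2-4x^3+xy^2+4x^4-86x^2y^2-\tfrac{173}4y^4+\dots
\]
The symmetry requires $\T$ and $P'$ to be series in $P$, $f$ and $f'$. Indeed \eqref{cZ} and \eqref{Tres} give, up to $O(g^8)$,
\begin{align*}
\T={}&-\tfrac43f^2+2ff',\\
P'={}&8f-\tfrac{17}3f'-8Pf+\big(32\zeta_3-\tfrac{37}6\big)f^2+\big(\tfrac{143}{48}+10\zeta_3\big)Pf'\\
&+\big(\tfrac{59}{24}-\tfrac{95}3\zeta_3\big)P^2f+\big(\tfrac{2507}{144}-\tfrac{1022}3\zeta_3\big)ff' .
\end{align*}
The first identity tests the finite part of $I_\triangle$. The second fixes $4f_{7,1}+f_{7,2}-2f_{7,3}$ in terms of the lower orders. It tests both the rational part and the $\zeta_3$ part of the highest terms kept in \eqref{E}, \eqref{Ipm} and \eqref{fpq}.

\begin{thebibliography}{99}
\bibitem{Zam} A.~B.~Zamolodchikov, JETP Lett. {\bf 43} (1986) 730.
\bibitem{CH} H.~Casini and M.~Huerta, ``A finite entanglement entropy and the c-theorem,'' hep-th/0405111.
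\bibitem{KF} J.~Kudler-Flam, ``Proof of the entropic c-theorem,'' arXiv:2610.40874.
\bibitem{OS} P.~Oak and B.~Sathiapalan, ``Exact Renormalization Group and Sine Gordon Theory,'' JHEP {\bf 07} (2017) 103.
\bibitem{BBS} P.~Banerjee, A.~Bhatta and B.~Sathiapalan, ``Sine-Gordon Theory: Entanglement entropy and holography,'' arXiv:1610.04233.
\bibitem{CC} J.~Cardy and P.~Calabrese, ``Unusual Corrections to Scaling in Entanglement Entropy,'' arXiv:1002.4353.
\bibitem{LC} A.~W.~W.~Ludwig and J.~L.~Cardy, Nucl. Phys. B {\bf 285} (1987) 687.
\bibitem{Faulkner} T.~Faulkner, ``Bulk Emergence and the RG Flow of Entanglement Entropy,'' arXiv:1412.5648.
\bibitem{Holo} H.~Liu and M.~Mezei, arXiv:1202.2070 and arXiv:1309.6935; T.~Nishioka, arXiv:1405.3650.
\bibitem{Pog} R.~Poghossian, ``Two Dimensional Renormalization Group Flows in Next to Leading Order,'' JHEP {\bf 01} (2014) 167.
\bibitem{GPSSS} G.~Georgiou, P.~Panopoulos, E.~Sagkrioti, K.~Sfetsos and K.~Siampos, ``The exact C-function in integrable $\lambda$-deformed theories,'' Phys. Lett. B {\bf 782} (2018) 613.
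\bibitem{KL} R.~Konik and A.~LeClair, ``Short Distance Expansions of Correlation Functions in the Sine-Gordon Theory,'' hep-th/9503112.
\bibitem{DPP} V.~Dotsenko, M.~Picco and P.~Pujol, Nucl. Phys. B {\bf 455} (1995) 701.
\bibitem{DL} B.~Doyon and S.~Lukyanov, ``Fermion Schwinger's function for the SU(2)-Thirring model,'' hep-th/0203135.
\bibitem{Kom} Z.~Komargodski, ``The Constraints of Conformal Symmetry on RG Flows,'' JHEP {\bf 07} (2012) 069.
\bibitem{LPR} M.~Luty, J.~Polchinski and R.~Rattazzi, JHEP {\bf 01} (2013) 152.
\bibitem{Osborn} H.~Osborn, Nucl. Phys. B {\bf 363} (1991) 486.
\bibitem{FK} D.~Friedan and A.~Konechny, J. Phys. A {\bf 43} (2010) 215401.
\bibitem{LM} A.~Lewkowycz and J.~Maldacena, ``Generalized gravitational entropy,'' JHEP {\bf 08} (2013) 090.
\bibitem{AlZ} Al.~B.~Zamolodchikov, ``Mass scale in the sine-Gordon model and its reductions,'' Int. J. Mod. Phys. A {\bf 10} (1995) 1125.
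\bibitem{Amit} D.~J.~Amit, Y.~Y.~Goldschmidt and G.~Grinstein, J. Phys. A {\bf 13} (1980) 585.
\bibitem{AlZ2} Al.~B.~Zamolodchikov, Nucl. Phys. B {\bf 348} (1991) 619.
\bibitem{DF} V.~S.~Dotsenko and V.~A.~Fateev, Nucl. Phys. B {\bf 240} (1984) 312; B {\bf 251} (1985) 691.
\bibitem{RSG} A.~LeClair, Phys. Lett. B {\bf 230} (1989) 103; F.~A.~Smirnov, Nucl. Phys. B {\bf 337} (1990) 156.
\bibitem{FMMR} D.~Z.~Freedman, S.~D.~Mathur, A.~Matusis and L.~Rastelli, Nucl. Phys. B {\bf 546} (1999) 96.
\bibitem{BD} F.~Brown and C.~Dupont, ``Single-valued integration and superstring amplitudes in genus zero,'' Commun. Math. Phys. {\bf 382} (2021) 815.
\bibitem{SS} O.~Schlotterer and O.~Schnetz, ``Closed strings as single-valued open strings: A genus-zero derivation,'' arXiv:1808.00713.
\end{thebibliography}

\end{document}
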